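\documentclass[a4paper,12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[thm]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exmp}{Example}[section]
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand\inner[2]{\langle #1, #2 \rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\SC}{\mathcal{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\comb}{\mathrm{III}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\im}{Im}

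\begin{document}
\title{Minkowski's theorem for ambiguity functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The support of the Fourier-Wigner transform of an operator of rank $r$ is shown to obey the theorems of Blichfeldt and Minkowski as if it were a translate of a lattice of covolume $r$. The constant is sharp, and no smoothness or decay is assumed. As a consequence, cross-ambiguity functions with arbitrary windows exhibit a Hartogs phenomenon: vanishing, smoothness and real analyticity pass from a shell to the region that it surrounds, and so does smallness, with a H\"older estimate that is uniform in the windows. We deduce a sharp uncertainty principle for the supports of two functions, and a Tauberian theorem for the density of localization operators in the strong operator topology.
\end{abstract}
\maketitle

\section{Introduction}

Two windows $\varphi_1,\varphi_2\in L^2(\R^d)$ and a symbol $f$ on phase space determine the localization operator
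\[
\A_f^{\varphi_1,\varphi_2}\psi=\int_{\R^{2d}} f(z)\inner{\psi}{\pi(z)\varphi_1}\pi(z)\varphi_2 \,dz,
\]
where $\pi(z)$ is a time-frequency shift. Luef and Skrettingland \cite{LS} identified it as a convolution in the sense of Werner \cite{Werner}. With the Tauberian theorems of \cite{Werner,KLSW} they completed results of Bayer and Gr\"ochenig \cite{BG}: the zero set of the cross-ambiguity function $A(\varphi_2,\varphi_1)$ decides whether these operators are dense among the trace class operators, dense among the Hilbert-Schmidt operators, or weak* dense among the bounded operators. They left open how this zero set depends on the windows. Behind this lies a basic question: which sets can be zero sets of ambiguity functions?

If one window is a Gaussian, the question belongs to complex analysis. Much less is known for general windows. Pairs without zeros are studied in \cite{GJM}. The support of a nonzero ambiguity function has infinite measure \cite{Jaming,Janssen,Wilczok}, and so has the support of the Fourier-Wigner transform $\F_WT$ of a nonzero operator of finite rank \cite{NR,Vemuri}. These are global statements, which do not restrict the zeros in a bounded region. At small scales there is great freedom, since de Dios Pont, Jaming, Liehr and Taylor \cite{DJLT} have constructed small holes of arbitrary shape. Two local obstructions are known. For $d=1$, Price and Hofstetter \cite{PH} bounded by $4$ the area of a symmetric convex region on which $A(\psi,\psi)$ vanishes except for a narrow peak at the origin, and in \cite{DJLT} certain annuli around the origin are excluded as holes. Both proofs use that $|A(\psi,\psi)|^2$ is its own symplectic Fourier transform, which ties them to equal windows and to the origin.

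Our main result is a local law that holds at every point and for all windows. Let $T$ have rank at most $r$, and let $\Sigma$ be the support of $\F_WT$. Theorem \ref{thm:main} states that
\[
z\in \conv\big(\Sigma\cap(z+Y-Y)\setminus\{z\}\big)
\]
for every $z\in\Sigma$ and every open set $Y\subset\R^{2d}$ with $|Y|>r$. For a translate of a lattice of covolume $r$ this is Blichfeldt's theorem, and for convex symmetric $Y$ it is Minkowski's. Cross-ambiguity functions are the case $r=1$. The constant is sharp for all $r$ and $d$, and the same law holds for the singular support and the analytic singular support.

Several facts from the geometry of numbers now turn into uncertainty principles. Take $d=1$ and arbitrary $\psi,\phi\in L^2(\R)$. If $A(\psi,\phi)$ vanishes on an annulus of radius $R$ and width $CR^{-1/3}$, then it vanishes on the enclosed disc. If it vanishes on the hyperbolic cross $|x\omega|<c$ for some $c>\frac14$, then it vanishes identically. In both statements vanishing may be replaced by smoothness or real analyticity, and both have a quantitative form that resembles the three circles theorem. For nonzero $\psi$ and $\phi$ we also obtain the sharp inequality
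\[
\dist(\supp\psi,\supp\phi)\cdot\dist(\supp\F\psi,\supp\F\phi)\le\tfrac14 .
\]
Returning to localization operators, we prove that they are dense in the strong operator topology as soon as $A(\varphi_2,\varphi_1)$ is nonzero on an arbitrarily sparse sequence of thin shells. The same argument gives new criteria for phase retrieval.

The proof compares two counts of dimensions. Operators with twisted Weyl symbol supported in $Y$ have $|Y|$ degrees of freedom per unit volume of phase space, and multiplication by $T$ retains at most $r$ of them. This is the count behind Kailath's criterion for operator identification \cite{KP,PW}, and we carry it out with traces in the manner of Landau \cite{Landau}. The main step is to show that near an extreme point of $\Sigma$, multiplication by $T$ retains almost all degrees of freedom, provided that we look with exponential accuracy. To this end we insert an exponential weight, as in proofs of Holmgren's theorem, and construct an approximate inverse that is itself a localization operator. The construction uses plurisubharmonic functions in the spirit of \cite[Ch.~16]{H2}.

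We do not obtain a complete description of the zero sets. Our condition is necessary but not sufficient, and it says nothing about isolated zeros.

\section{Prerequisites}
\subsection{Notation and conventions}
We put $n=2d$ and write points of $\R^n$ as $z=(x,\omega)$. The Lebesgue measure of $Y$ is $|Y|$, its indicator function is $1_Y$, and $B_s$ is the open ball of radius $s$ around the origin. A function is identified with the corresponding multiplication operator. For $\eta\in\R^n$ we set $e_\eta(z)=e^{\eta\cdot z}$. An integrable function $f$ on $\R^n$ with compact support has the entire Fourier-Laplace transform
\[
\hat f(\zeta)=\int_{\R^n}f(z)e^{-iz\cdot\zeta}\,dz,\qquad \zeta\in\C^n,
\]
so that $\widehat{e_\eta f}(\xi)=\hat f(\xi+i\eta)$. On $\R^d$ we use $\F\psi(\omega)=\int\psi(t)e^{-2\pi it\cdot\omega}\,dt$.

Inner products are linear in the first argument, and $\psi\otimes\phi=\inner{\cdot}{\phi}\psi$. The Schatten classes are denoted by $\SC^p$, and a norm without subscript is the norm of a Hilbert space or the operator norm. The constant $C$ may change from line to line.

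\subsection{The Fourier-Wigner transform}\label{sec:fw}
The facts in this subsection and the next are standard, see \cite{Folland,LS,Werner}. Let $\pi(z)\psi(t)=e^{2\pi i\omega\cdot t}\psi(t-x)$, $U_z=e^{-\pi ix\cdot\omega}\pi(z)$ and $\sigma(z,z')=\omega\cdot x'-\omega'\cdot x$. Define the matrix $J$ by $z\cdot Jw=-2\pi\sigma(z,w)$. Then $J/2\pi$ is orthogonal, $U_z^*=U_{-z}$, and
\begin{equation}\label{eq:ccr}
U_zU_w=e^{\pi i\sigma(z,w)}U_{z+w},\qquad U_w^*U_zU_w=e^{-iz\cdot Jw}U_z .
\end{equation}
The \emph{Fourier-Wigner transform} of $T\in\SC^1$ is the continuous function $\F_WT(z)=\tr(U_{-z}T)$. For $T=\psi\otimes\phi$ it is the \emph{cross-ambiguity function} $A(\psi,\phi)(z)=\inner{\psi}{U_z\phi}$. The map $\F_W$ extends to a unitary map from $\SC^2$ onto $L^2(\R^n)$, with inverse $\rho(f)=\int f(z)U_z\,dz$. It takes products to twisted convolutions: $\F_W(ST)=\F_WS\,\natural\,\F_WT$, where
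\[
f\natural g(z)=\int_{\R^n}f(z-y)g(y)e^{\pi i\sigma(z,y)}\,dy .
\]
We write
\[
\Sigma(T)=\supp\F_WT .
\]
Up to a reflection this is the Arveson spectrum of $T$ \cite[Sec.~7]{LS}. Since $|\F_W(U_wT)(z)|=|\F_WT(z-w)|$, we may move any point of $\Sigma(T)$ to the origin without changing the rank or the norms of $T$.

For $\psi,\phi\in\mathcal S'(\R^d)$ the cross-ambiguity function is a tempered distribution, and it can be \emph{regularized} as follows. If $h\in C_c^\infty(B_\eps)$, then $\rho(h)$ and $\rho(h)^*$ map $\mathcal S'(\R^d)$ to $\mathcal S(\R^d)$, and
\[
A(\rho(h)\psi,\rho(h)^*\phi)=h\,\natural\, A(\psi,\phi)\,\natural\, h .
\]
This function is supported in $\supp A(\psi,\phi)+\overline{B}_{2\eps}$. If $h\ge0$, $\int h=1$ and $\eps\to0$, it converges to $A(\psi,\phi)$ as a distribution.

\subsection{Convolutions and localization operators}
For $f\in L^1(\R^n)$ and $S,T\in\SC^1$, Werner's convolutions are
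\[
f\ast S=\int_{\R^n}f(w)U_wSU_w^*\,dw,\qquad T\ast S(w)=\tr(TU_w\check SU_w^*),
\]
where $\check S$ is $S$ conjugated by the reflection $\check\psi(t)=\psi(-t)$. In particular $\A_f^{\varphi_1,\varphi_2}=f\ast(\varphi_2\otimes\varphi_1)$. With the symplectic Fourier transform $\F_\sigma f(z)=\int f(w)e^{-2\pi i\sigma(z,w)}\,dw$, which is its own inverse, we have
\begin{equation}\label{eq:conv}
\F_W(f\ast S)=\F_\sigma f\cdot\F_WS,\qquad \F_\sigma(T\ast S)=\F_WT\cdot\F_WS .
\end{equation}
The first convolution extends to $f\in L^p$ with $\|f\ast S\|_{\SC^p}\le\|f\|_{L^p}\|S\|_{\SC^1}$, and the first identity then holds for $f\in L^2$ as well.

We reserve $\gamma(t)=2^{d/4}e^{-\pi t\cdot t}$ for the Gaussian, for which $A(\gamma,\gamma)(z)=e^{-\pi|z|^2/2}$, and we abbreviate
\[
\gamma_w=U_w\gamma,\qquad P_w=\gamma_w\otimes\gamma_w,\qquad \A_f=\int_{\R^n}f(w)P_w\,dw .
\]
Then $\A_1=I$. If $|Q|<\infty$, then $0\le\A_{1_Q}\le I$ and $\tr\A_{1_Q}=|Q|$. The explicit formula for $\gamma_z$ shows that $z\mapsto\gamma_z$ extends to an entire function on $\C^n$ with values in $L^2(\R^d)$. Thus there are vectors $\psi_k$, indexed by multi-indices, such that
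\begin{equation}\label{eq:taylor}
\gamma_z=\sum_kz^k\psi_k,\qquad\psi_0=\gamma,\qquad\sum_kM^{|k|}\|\psi_k\|<\infty\quad\text{for all }M>0 .
\end{equation}

\begin{lem}\label{lem:opnorm}
For every $\delta>0$ there is a constant $C$ such that $\|\rho(h)\|\le C\sup_{\xi\in\R^n}|\hat h(\xi)|$ whenever $h\in L^2(\R^n)$ is supported in $\overline B_\delta$.
\end{lem}
\begin{proof}
Fix $q\in C_c^\infty(\R^n)$ equal to $e^{\pi|z|^2/2}$ on $\overline B_\delta$, and let $f=\F_\sigma(qh)$. By \eqref{eq:conv} we have $\rho(h)=\A_f$. Hence $\|\rho(h)\|\le\|f\|_{L^\infty}\le\|\F_\sigma q\|_{L^1}\|\F_\sigma h\|_{L^\infty}$.
\end{proof}

\subsection{Cutoff functions}
We will use the following special case of \cite[Thm.~1.4.2]{H1}.
\begin{lem}\label{lem:cutoff}
Let $X$ be a compact subset of an open set $V\subset\R^n$. There are a constant $C$ and functions $\chi_m\in C_c^\infty(V)$, $m\ge1$, such that $0\le\chi_m\le1$, $\chi_m=1$ on $X$, and $|\partial^k\chi_m|\le(Cm)^{|k|}$ for $|k|\le m$.
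\end{lem}

\section{Balanced sets}

We begin with the geometry, which involves no operators. Let $r>0$. We call a closed set $\Sigma\subset\R^n$ \emph{$r$-balanced} if
\[
z\in\conv\big(\Sigma\cap(z+Y-Y)\setminus\{z\}\big)
\]
for all $z\in\Sigma$ and all open sets $Y$ with $|Y|>r$. An open convex set $B=-B$ with $|B|>4^dr$ has the form $Y-Y$ with $Y=\frac12B$ and $|Y|>r$. The class of $r$-balanced sets is invariant under affine maps that preserve volume.

\begin{exmp}
A closed union of lines is $r$-balanced for every $r$. A translate of a lattice of covolume $r$ is $r$-balanced. Indeed, by Blichfeldt's theorem \cite[Ch.~III]{Cassels} the set $Y-Y$ contains a nonzero lattice vector $v$, and $z$ is the midpoint of $z+v$ and $z-v$.
\end{exmp}

A set that is not balanced can be touched by a ball.

\begin{lem}\label{lem:touch}
Suppose that the closed set $\Sigma$ is not $r$-balanced. Then there are a point $z_0\in\Sigma$, a compact set $Y$ with $|Y|>r$, an open set $O\supset Y-Y$, and a closed ball $\B$ with $0\in\partial\B$, such that $\Sigma\cap(z_0+O)\subset z_0+\B$.
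\end{lem}
\begin{proof}
After a translation, the definition fails for $z=0$ and some open set $Y_1$. Choose a compact $Y\subset Y_1$ with $|Y|>r$, and $\delta>0$ with $Y-Y+\overline B_{2\delta}\subset Y_1-Y_1$. The set $X=\Sigma\cap(Y-Y+\overline B_{2\delta})$ is compact and contains $0$, but $0$ is not in the compact set $\conv(X\setminus B_\delta)$. So there are a unit vector $\nu$ and $c>0$ with $\nu\cdot z\le-c$ on $X\setminus B_\delta$. For large $R$ it follows that $|z+R\nu|<R$ on $X\setminus B_\delta$. A point $z_0\in X$ at maximal distance from $-R\nu$ therefore lies in $B_\delta$. Take $O=Y-Y+B_\delta$, and let $z_0+\B$ be the closed ball centred at $-R\nu$ with $z_0$ on its boundary.
\end{proof}

We say that an open set $\Omega$ \emph{$r$-encloses} a set $K$ if every $r$-balanced set that is disjoint from $\Omega$ is also disjoint from $K$. For translates of lattices, part (2) of the next proposition is due to Macbeath \cite{Macbeath}, and part (3) is Minkowski's theorem on the product of two inhomogeneous linear forms \cite[Ch.~XI]{Cassels}. Our proofs adapt the classical arguments with convex bodies.

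\begin{prop}\label{prop:enclose}
Let $r>0$.
\begin{enumerate}
\item If $K$ is compact and $Y$ is open with $|Y|>r$, then $(K+Y-Y)\setminus K$ $r$-encloses $K$.
\item If $D$ is open, convex and contains no line, and $v>4^dr$, then the open set $\{z\in D:|D\cap(2z-D)|<v\}$ $r$-encloses $D$.
\item If $d=1$ and $c>r/4$, then $\{(x,\omega):|x\omega|<c\}$ $r$-encloses $\R^2$.
\end{enumerate}
\end{prop}
\begin{proof}
In each case let $\Sigma$ be $r$-balanced and disjoint from the given open set.

(1) If $\Sigma\cap K$ is not empty, let $z$ be an extreme point of its convex hull. Then $z\in\Sigma\cap K$ and $\Sigma\cap(z+Y-Y)\subset K$, so $\Sigma$ is not balanced at $z$.

(2) Since $D$ contains no line, there is a linear functional $\ell$ whose sublevel sets in $\overline D$ are compact. If $y\in D\cap(2z-D)$, then $\ell(y)\le2\ell(z)-\inf_D\ell$. These intersections are thus bounded, locally uniformly in $z$, and $u(z)=|D\cap(2z-D)|$ is a continuous function on $\R^n$. It vanishes outside $D$. Hence $X=\Sigma\cap D=\Sigma\cap\{u\ge v\}$ is closed.

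If $X$ is not empty, the minimizers of $\ell$ on $X$ form a nonempty compact set. Let $z$ be an extreme point of its convex hull. Then $z\in X$ and $z\notin\conv(X\setminus\{z\})$. On the other hand $B=(D-z)\cap(z-D)$ is open, convex and symmetric, $|B|=u(z)>4^dr$, and $\Sigma\cap(z+B)\subset X$. This is a contradiction.

(3) Suppose that $\Sigma$ is not empty, and let $m=\inf_\Sigma|x\omega|>r/4$. The half-strip
\[
D=\{(x,\omega):|x-\omega|<2\sqrt m,\ x+\omega>-2\sqrt m\}
\]
meets $\{|x\omega|\ge m\}$ only in the first quadrant, and the function $u$ from (2) satisfies $u(\sqrt m,\sqrt m)=16m>4r$. After sign changes and a dilation $(x,\omega)\mapsto(sx,\omega/s)$ we may assume that $(a,a)\in\Sigma$, where $a$ is as close to $\sqrt m$ as we wish. Let $X$ be the closed set $\Sigma\cap\{x>0,\ \omega>0\}$, and choose $z=(x,\omega)\in X$ as in (2) for the functional $x+\omega$. Then $2\sqrt m\le x+\omega\le2a$ and $(x-\omega)^2\le4(a^2-m)$. So we can arrange that $u(z)>4r$. Since $\Sigma\cap D\subset X$, we reach the same contradiction as before.
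\end{proof}

\begin{cor}\label{cor:shell}
There is a constant $C$, depending only on $d$ and $r$, such that the shell $\{R-h<|z|<R\}$ $r$-encloses $B_R$ whenever $h\ge CR^{-\frac{2d-1}{2d+1}}$.
\end{cor}
\begin{proof}
If $|z|=R-s$ with $0<s\le R$, then $B_R\cap(2z-B_R)$ contains a cone of height $s$ whose base has radius $\sqrt{Rs}$. Its volume is a constant times $R^{(n-1)/2}s^{(n+1)/2}$. Now apply part (2).
\end{proof}

\section{Counting dimensions with localization operators}

Multiplication of Hilbert-Schmidt operators from the left or from the right by a bounded operator $S$ can be transferred to $L^2(\R^n)$:
\[
L_Sh=\F_W(S\rho(h)),\qquad R_Sh=\F_W(\rho(h)S).
\]
The map $S\mapsto L_S$ is a $*$-homomorphism, and $L_Sh=\F_WS\,\natural\, h$ if $S\in\SC^2$. If $\Pi$ is an orthogonal projection, so is $R_\Pi$. The operators $TX\Pi$ with $X\in\SC^2$ form a space of dimension $\rank T\cdot\rank\Pi$, hence
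\begin{equation}\label{eq:rank}
\rank(R_\Pi L_T)=\rank T\cdot\rank\Pi .
\end{equation}
The measure of $Y$ enters through the following lemma.

\begin{lem}\label{lem:trace}
Let $|Y|<\infty$.
\begin{enumerate}
\item If $S\in\SC^2$, then $\|L_S1_Y\|_{\SC^2}=\|1_YL_S\|_{\SC^2}=|Y|^{1/2}\|S\|_{\SC^2}$.
\item If $S\in\SC^1$, then $\|1_YL_S1_Y\|_{\SC^1}\le|Y|\,\|S\|_{\SC^1}$. If moreover $S\ge0$, then $\tr(1_YL_S1_Y)=|Y|\tr S$.
\end{enumerate}
\end{lem}
\begin{proof}
The integral kernel of $L_S1_Y$ has modulus $|\F_WS(z-y)|1_Y(y)$, and $1_YL_S=(L_{S^*}1_Y)^*$. This gives (1). For (2), write $S=S_1S_2$ with $\|S_j\|_{\SC^2}^2=\|S\|_{\SC^1}$, taking $S_1=S_2=S^{1/2}$ if $S\ge0$.
\end{proof}

We will need to multiply twisted Weyl symbols by a cutoff function and an exponential weight. The next lemma says that, up to an exponentially small error, this operation connects the coherent states in a large ball $Q$ only with a space of dimension slightly larger than $|Q|$.

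\begin{lem}\label{lem:leak}
Let $Y$ be compact, $\delta>0$ and $0<\mu<1$. There are $c_1,C_1,s_0>0$ with the following property. For every ball $Q\subset\R^n$ of radius $s\ge s_0$ there are a function $\chi\in C_c^\infty(Y+B_{2\delta})$, with $0\le\chi\le1$ and $\chi=1$ on $Y+\overline B_\delta$, and an orthogonal projection $\Pi$ on $L^2(\R^d)$, such that
\[
\rank\Pi\le\frac{(1+\mu)^n}{1-\mu}|Q|\qquad\text{and}\qquad\|L_{P_w}\chi e_\eta R_{I-\Pi}\|\le e^{C_1|\eta|-c_1s}
\]
for all $w\in Q$ and $\eta\in\R^n$.
\end{lem}
\begin{proof}
Let $Q^*$ be the ball of radius $(1+\mu)s$ concentric with $Q$, and let $\Pi$ be the spectral projection of $\A_{1_{Q^*}}$ for $[1-\mu,1]$. Then $(1-\mu)\rank\Pi\le|Q^*|$, and
\begin{equation}\label{eq:tail}
I-\Pi\le\mu^{-1}(I-\A_{1_{Q^*}})=\mu^{-1}\int_{\R^n\setminus Q^*}P_{w'}\,dw' .
\end{equation}
Let $\chi=\chi_m$ be given by lemma \ref{lem:cutoff}, with $m$ to be chosen below.

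We estimate the adjoint $R_{I-\Pi}\chi e_\eta L_{P_w}$. The unit vectors in the range of the projection $L_{P_w}$ are the functions $A(\gamma_w,\psi)$ with $\|\psi\|=1$. So we must bound $\|X(I-\Pi)\|_{\SC^2}$ for $X=\rho(\chi e_\eta A(\gamma_w,\psi))$. By \eqref{eq:ccr},
\[
X\gamma_{w'}=U_{w'}\int_{\R^n}\chi(z)\Phi(z)e^{-iz\cdot J(w'-w)}\,dz,\qquad\Phi(z)=e^{\eta\cdot z}\inner{\gamma_{-z}}{U_w^*\psi}\gamma_z .
\]
The function $\Phi$ is entire. Its norm is at most $Ce^{C|\eta|}$ on every unit polydisc centred in $Y+B_{2\delta}$, where $C$ does not depend on $w$ or $\psi$. By Cauchy's estimates and Leibniz' rule, $\|\partial_j^m(\chi\Phi)\|\le Ce^{C|\eta|}(Cm)^m$ for every coordinate $j$. We integrate by parts $m$ times in a coordinate in which $J(w'-w)$ is largest, and get
\[
\|X\gamma_{w'}\|\le Ce^{C|\eta|}\Big(\frac{C_2m}{|w'-w|}\Big)^m
\]
with $C_2$ independent of $m$. Now take $m=\lfloor\mu s/(eC_2)\rfloor$, which is at least $n$ for large $s$. If $w\in Q$ and $w'\notin Q^*$, then $|w'-w|\ge\mu s$. Hence \eqref{eq:tail} yields
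\[
\|X(I-\Pi)\|_{\SC^2}^2\le\mu^{-1}\int_{\R^n\setminus Q^*}\|X\gamma_{w'}\|^2\,dw'\le Cs^ne^{C|\eta|-2m},
\]
and the lemma follows with $c_1=\mu/(2eC_2)$.
\end{proof}

\section{Localization operators as approximate inverses}\label{sec:inverse}

In this section we fix $R>0$ and a unit vector $\nu\in\R^n$. Let $\B$ be the closed ball of radius $R$ centred at $-R\nu$. Its support function is
\[
H(\eta)=\sup_{z\in\B}\eta\cdot z=R(|\eta|-\nu\cdot\eta).
\]
Suppose that $f$ is supported near $\B$ and is not too small near the boundary point $0$. We will invert $\rho(e_\eta f)$ approximately on a large ball $Q$ in phase space, for a weight with $\eta$ nearly parallel to $\nu$. For lemma \ref{lem:leak} to be of use, $|\eta|$ must be much smaller than the radius of $Q$. The following lemma finds such a ball. It is proved in appendix \ref{sec:appendix}.

\begin{lem}\label{lem:psh}
For every $0<\eps<1$ there are $\kappa,\tau\in(0,1)$ with the following property. Let $0<\beta\le\kappa^2$, and let $v$ be a plurisubharmonic function on $\C^n$ such that
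\[
v(\zeta)\le H(\im\zeta)+\beta|\im\zeta|+\beta,\qquad v(i\nu)\ge-3\beta .
\]
Then there are a ball $Q_0\subset\R^n$ of radius $\kappa$, a Borel set $Q_0'\subset Q_0$ with $|Q_0\setminus Q_0'|\le\eps|Q_0|$, and $\eta_0\in\R^n$ with $|\eta_0-\eps\kappa\nu|\le\eps^2\kappa$, such that every $\zeta\in Q_0'+i\eta_0$ satisfies
\[
v(\zeta)\ge-\eps^2\kappa\qquad\text{and}\qquad v(\zeta+u)\le v(\zeta)+\eps|u|\quad(u\in\C^n,\ |u|\le\tau).
\]
\end{lem}

\begin{prop}\label{prop:inverse}
Let $\delta>0$ and $0<\eps<1/3$, let $\kappa$ be given by lemma \ref{lem:psh}, and let $0<\beta\le\kappa^2$. Then the following holds for all sufficiently large $t$, with $\lambda=\eps\kappa t$. Suppose that $f$ vanishes outside $\overline B_\delta\cap(\B+B_\beta)$, that $\|f\|_{L^2}\le1$, and that
\[
\sup_{\xi\in\R^n}|\hat f(\xi+it\nu)|>e^{-3\beta t}.
\]
Then there are a ball $Q$ of radius $\lambda/(2\pi\eps)$, a vector $\eta$ with $|\eta-\lambda\nu|\le\eps\lambda$, and a symbol $p$ with $|p|\le e^{\eps\lambda}1_Q$, such that
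\[
\|\A_p\,\rho(e_\eta f)-\A_{1_Q}\|_{\SC^1}\le C_0\eps|Q| .
\]
The constant $C_0$ depends only on $d$.
\end{prop}
\begin{proof}
Choose $\xi_1\in\R^n$ with $|\hat f(\xi_1+it\nu)|\ge e^{-3\beta t}$. For large $t$ we have $\|f\|_{L^1}\le|B_\delta|^{1/2}\le e^{\beta t}$, so lemma \ref{lem:psh} applies to
\[
v(\zeta)=t^{-1}\log|\hat f(\xi_1+t\zeta)| .
\]
Put $Q=J^{-1}(\xi_1+tQ_0)$, $Q'=J^{-1}(\xi_1+tQ_0')$, $\eta=t\eta_0$ and $a(w)=\hat f(Jw+i\eta)$. Then $Q$ and $\eta$ are as stated, and $|a|\ge e^{-\eps\lambda}$ on $Q'$. We let $p=1/a$ on $Q'$ and $p=0$ elsewhere.

For $w\in Q'$ define $h_w(z)=a(w)^{-1}f(z)e^{-iz\cdot(Jw+i\eta)}$. By \eqref{eq:ccr} we have $a(w)^{-1}\rho(e_\eta f)=U_w\rho(h_w)U_w^*$, and therefore
\[
\A_p\,\rho(e_\eta f)=\int_{Q'}\gamma_w\otimes U_w\rho(h_w)^*\gamma\,dw .
\]
Since $|Q\setminus Q'|\le\eps|Q|$, it suffices to show that $\|\rho(h_w)^*\gamma-\gamma\|\le C\eps$, with $C$ depending only on $d$.

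Let $m_k=\int h_w(z)z^k\,dz$, so that $m_0=1$ and $|m_k|=|\partial^k\hat h_w(0)|$. Inserting \eqref{eq:taylor} in $\rho(h_w)^*\gamma=\int\overline{h_w(z)}\gamma_{-z}\,dz$ gives
\[
\|\rho(h_w)^*\gamma-\gamma\|\le\sum_{k\ne0}|m_k|\,\|\psi_k\| .
\]
By lemma \ref{lem:psh}, $|\hat h_w(u)|\le e^{\eps|u|}$ for $|u|\le\tau t$. If $|k|\le\eps\tau t$, Cauchy's estimate on the polydisc with radii $k_j/\eps$ shows that
\[
|m_k|\le k!\,e^{|k|}\prod_{k_j\ne0}(\eps/k_j)^{k_j}\le(e\eps)^{|k|}.
\]
As $e\eps<1$, these terms contribute at most $e\eps\sum_k\|\psi_k\|$. For the other terms we use $|m_k|\le\|h_w\|_{L^1}\delta^{|k|}$ and $\|h_w\|_{L^1}\le e^{(2+2\delta)t}$. For any $M>1$ they contribute at most
\[
e^{(2+2\delta)t}M^{-\eps\tau t}\sum_k(M\delta)^{|k|}\|\psi_k\| .
\]
We fix $M$ with $\eps\tau\log M>2+2\delta$. Then this expression is less than $\eps$ for large $t$, independently of $f$ and $w$.
\end{proof}

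\section{Minkowski's theorem for operators}

We can now carry out the dimension count. The outcome is a unique continuation estimate across the boundary of a ball, from which all our theorems will follow.

\begin{prop}\label{prop:local}
Let $r$ be a positive integer, $Y$ a compact set with $|Y|>r$, $O$ an open set containing $Y-Y$, and $\B$ a closed ball with $0\in\partial\B$. There are an open ball $N$ around $0$, a compact set $E\subset O\setminus\B$, and constants $C$ and $0<\theta<1$, such that
\[
\|\F_WT\|_{L^2(N)}\le C\|\F_WT\|_{L^2(E)}^\theta\|T\|_{\SC^2}^{1-\theta}
\]
for every operator $T$ of rank at most $r$.
\end{prop}

\begin{proof}
\emph{Choice of constants.} Write $\B$ as in section \ref{sec:inverse}, and translate $Y$ so that $0\in Y$. Choose $\delta>0$ such that $K=Y-Y+\overline B_{2\delta}$ lies in $O$, and put
\[
D=\max_{z\in K}|z|,\qquad b=\frac{\delta^2}{16R},\qquad M=2D+b .
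\]
Choose $\mu\in(0,1)$ such that $r'=r(1+\mu)^n/(1-\mu)$ is less than $|Y|$, and let $c_1,C_1$ be given by lemma \ref{lem:leak}. Next fix $0<\eps<1/3$ so small that
\begin{equation}\label{eq:eps}
r'+C_0\eps|Y|<|Y|,\qquad\eps(1+D)<b,\qquad2\pi\eps(1+2C_1+2D)<c_1 .
\end{equation}
Let $\kappa$ be given by lemma \ref{lem:psh}, and set
\[
\beta=\min\{\kappa^2,\delta/2,b\},\qquad N=B_\beta,\qquad E=K\setminus(\B+B_\beta).
\]

Let $\rank T\le r$, $\|T\|_{\SC^2}=1$ and $G=\F_WT$. We will find $t_0$, independent of $T$, such that the inequalities
\begin{equation}\label{eq:contra}
\|G\|_{L^2(E)}\le e^{-Mt},\qquad\|G\|_{L^2(N)}^2\ge e^{-\beta t}
\end{equation}
cannot both hold when $t\ge t_0$. Since $\|G\|_{L^2}=1$, this proves the proposition with $\theta=\beta/(2M)$. So assume \eqref{eq:contra} with $t$ large. Below, $o(1)$ refers to $t\to\infty$ and is uniform in $T$.

\emph{The part of $G$ near the origin.} Let $f$ be equal to $G$ on $\overline B_\delta\cap(\B+B_\beta)$ and zero elsewhere, and let $g=G1_K-f$. We have $f=G$ on $N$ and $\|T\|_{\SC^1}\le\sqrt r$. Hence lemma \ref{lem:opnorm} gives
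\[
e^{-2\beta t}\le\int e_{t\nu}f\,\overline G=\tr\big(\rho(e_{t\nu}f)T^*\big)\le C\sup_{\xi\in\R^n}|\hat f(\xi+it\nu)| .
\]
Proposition \ref{prop:inverse} therefore applies for large $t$. It provides $\eta$, $p$ and a ball $Q$ of radius $s$, where $\lambda=\eps\kappa t=2\pi\eps s$. Note that $\lambda\le t$ and $|\eta|\le2\lambda$. Let $\chi$ and $\Pi$ be given by lemma \ref{lem:leak} for this ball. We compare four operators on $L^2(\R^n)$:
\begin{align*}
Z_0&=1_YL_{\A_{1_Q}}1_Y, & Z_2&=1_YL_{\A_p}\,\chi e_\eta\,L_T\,e_{-\eta}1_Y,\\
Z_1&=1_YL_{\A_p}L_{\rho(e_\eta f)}1_Y, & Z_3&=1_YL_{\A_p}\,\chi e_\eta\,R_\Pi L_T\,e_{-\eta}1_Y .
\end{align*}
By lemma \ref{lem:trace} and proposition \ref{prop:inverse},
\begin{equation}\label{eq:z01}
0\le Z_0\le I,\qquad\tr Z_0=|Y||Q|,\qquad\|Z_0-Z_1\|_{\SC^1}\le C_0\eps|Y||Q| .
\end{equation}

\emph{The weight suppresses the rest of $G$.} The operator $\chi e_\eta L_Te_{-\eta}1_Y$ has the kernel
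\[
\chi(z)\,e^{\eta\cdot(z-y)}G(z-y)\,e^{\pi i\sigma(z,y)}\,1_Y(y).
\]
It vanishes unless $z-y\in K$, so we may replace $G$ by $f+g$. In the term with $f$ we have $z\in Y+\overline B_\delta$, where $\chi=1$. Consequently
\[
Z_2-Z_1=1_YL_{\A_p}\,\chi\,L_{\rho(e_\eta g)}1_Y .
\]
Every $z\in\B$ satisfies $\nu\cdot z\le-|z|^2/(2R)$. If $z\in\B+B_\beta$ and $|z|>\delta$, it follows that $\nu\cdot z\le-2b+\beta\le-b$. Hence $\eta\cdot z\le-b\lambda+\eps D\lambda$ at all points outside $E$ where $g\neq0$. On $E$ we have $\eta\cdot z\le2D\lambda$. By \eqref{eq:contra},
\[
\|e_\eta g\|_{L^2}\le e^{-b\lambda+\eps D\lambda}+e^{2D\lambda-Mt}\le2e^{-b\lambda+\eps D\lambda}.
\]
Also $\|\A_p\|_{\SC^2}\le\|p\|_{L^1}\le e^{\eps\lambda}|Q|$. Part (1) of lemma \ref{lem:trace} and \eqref{eq:eps} now give
\begin{equation}\label{eq:z12}
\|Z_1-Z_2\|_{\SC^1}\le2|Y||Q|\,e^{(\eps(1+D)-b)\lambda}=o(1)|Q| .
\end{equation}

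\emph{Approximation by an operator of small rank.} Since $L_{P_w}$ is a projection,
\[
Z_2-Z_3=\int_Qp(w)\,\big(1_YL_{P_w}\big)\big(L_{P_w}\chi e_\eta R_{I-\Pi}\big)\big(L_Te_{-\eta}1_Y\big)\,dw .
\]
By lemma \ref{lem:trace}, the first factor has Hilbert-Schmidt norm $|Y|^{1/2}$. The third has Hilbert-Schmidt norm at most $|Y|^{1/2}e^{2D\lambda}$, because $Y\subset K$. The middle factor is estimated in lemma \ref{lem:leak}. Using \eqref{eq:eps} and $\lambda=2\pi\eps s$, we find that
\begin{equation}\label{eq:z23}
\|Z_2-Z_3\|_{\SC^1}\le|Y||Q|\,e^{(1+2C_1+2D)\lambda-c_1s}=o(1)|Q| .
\end{equation}

\emph{The count.} Let $P$ be the orthogonal projection onto the range of $Z_3$. By \eqref{eq:rank} its rank is at most $r'|Q|$. Since $0\le Z_0\le I$,
\[
\tr Z_0=\tr(PZ_0)+\tr\big((I-P)(Z_0-Z_3)\big)\le r'|Q|+\|Z_0-Z_3\|_{\SC^1}.
\]
We insert \eqref{eq:z01}, \eqref{eq:z12} and \eqref{eq:z23} and divide by $|Q|$, to obtain
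\[
|Y|\le r'+C_0\eps|Y|+o(1).
\]
For large $t$ this contradicts \eqref{eq:eps}.
\end{proof}

Our main result is an immediate consequence.

\begin{thm}\label{thm:main}
If $T$ has rank at most $r$, then $\Sigma(T)$ is $r$-balanced. More generally, the support of $\sum_{j=1}^rA(\psi_j,\phi_j)$ is $r$-balanced for all $\psi_j,\phi_j\in\mathcal S'(\R^d)$.
\end{thm}
\begin{proof}
Let $G=\sum_jA(\psi_j,\phi_j)$, and suppose that its support is not $r$-balanced. Apply lemma \ref{lem:touch}, move $z_0$ to the origin, and take $N$ and $E$ from proposition \ref{prop:local}. The compact set $E$ is disjoint from $\supp G$. For small $\eps$ the regularizations of $G$ from section \ref{sec:fw} therefore vanish on $E$. They are Fourier-Wigner transforms of operators of rank at most $r$, so they vanish on $N$. In the limit $G=0$ on $N$, although $0\in\supp G$.
\end{proof}

\begin{exmp}[Sharpness]\label{exmp:sharp}
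Let $\comb=\sum_{k\in\Z^d}\delta_k$. By Poisson's formula, $A(\comb,\comb)=\sum_{k,l\in\Z^d}(-1)^{k\cdot l}\delta_{(k,l)}$. Let $\phi_j$ be $\comb$ translated by $j/r$ in the first variable. Then
\[
\sum_{j=1}^rA(\phi_j,\phi_j)=\sum_{j=1}^re^{-2\pi ij\omega_1/r}A(\comb,\comb)
\]
has as its support the lattice $\Lambda=\Z^d\times r\Z\times\Z^{d-1}$ of covolume $r$. For small $\eps$, regularization gives an operator $T_\eps$ of rank at most $r$, with a Schwartz kernel, such that $\Sigma(T_\eps)$ lies in $\Lambda+\overline B_{2\eps}$ and meets $\overline B_{2\eps}$. Let $Y$ be the open fundamental box of $\Lambda$, shrunk by any factor less than $1$. If $\eps$ is small, then $\overline B_{2\eps}+Y-Y$ meets only the central ball of $\Lambda+\overline B_{2\eps}$. The conclusion of theorem \ref{thm:main} then fails for this $Y$ at the extreme points of $\conv(\Sigma(T_\eps)\cap\overline B_{2\eps})$. So $r$ cannot be replaced by a smaller number.
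\end{exmp}

\subsection{Singular supports}
The \emph{singular support} of a function is the complement of the largest open set on which it is $C^\infty$. The \emph{analytic singular support} is defined in the same way with real analyticity. Because proposition \ref{prop:local} is uniform in $T$, we can apply it to one frequency at a time.

\begin{thm}\label{thm:singular}
If $T$ has rank at most $r$, then the singular support and the analytic singular support of $\F_WT$ are $r$-balanced.
\end{thm}
\begin{proof}
Let $G=\F_WT$. As in the previous proof, it suffices to show the following for the sets $N$ and $E$ of proposition \ref{prop:local}: if $G$ is smooth (analytic) near $E+\overline B_{3\delta}$ for some $\delta>0$, then it is smooth (analytic) near $0$. We may assume that $B_\delta\subset N$.

Let $h\in C_c^\infty(B_{3\delta})$ with $0\le h\le1$ and $h=1$ on $B_{2\delta}$, and put
\[
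G_z(y)=h(z-y)e^{\pi i\sigma(z,y)}G(y).
\]
For $\xi\in\R^n$ let $h_\xi(z)=h(z)e^{i\xi\cdot z}$. The operator $\rho(h_\xi)T$ has rank at most $r$, and its Hilbert-Schmidt norm is bounded independently of $\xi$ and $h$. Its Fourier-Wigner transform at $z$ is $e^{i\xi\cdot z}\hat G_z(\xi)$. By proposition \ref{prop:local},
\begin{equation}\label{eq:freq}
\int_{B_\delta}|\hat G_z(\xi)|^2\,dz\le C\sup_{z\in E}|\hat G_z(\xi)|^{2\theta}.
\end{equation}

In the smooth case the right side decreases rapidly in $\xi$. Hence for almost every $z\in B_\delta$ the function $G_z$ belongs to all Sobolev spaces $H^k$. For such $z$ we have $G=e^{-\pi i\sigma(z,\cdot)}G_z$ on $B_\delta$, so $G$ is smooth there.

In the analytic case let $h=\chi_m$ be given by lemma \ref{lem:cutoff}. After $m$ integrations by parts, the right side of \eqref{eq:freq} is at most $C\min\{1,Cm/|\xi|\}^{2\theta m}$, with $C$ independent of $m$. Given an integer $k\ge1$, take $m=\lceil(k+n)/\theta\rceil$. Then
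\[
\int_{B_\delta}\int_{\R^n}(1+|\xi|)^{2k}|\hat G_z(\xi)|^2\,d\xi\,dz\le(Ck)^{2k},
\]
so $\|G_z\|_{H^k}\le(Ck)^k$ for some $z\in B_\delta$. Multiplication by $e^{-\pi i\sigma(z,\cdot)}$ shifts the Fourier transform by a bounded vector, and thus changes this norm by a factor of at most $C^k$. Hence all derivatives of $G$ of order at most $k$ have norm at most $(Ck)^k$ in $L^2(B_\delta)$. By Sobolev's embedding theorem $G$ is analytic near $0$.
\end{proof}

\subsection{A Hartogs phenomenon}
The next theorem applies to each of the configurations in proposition \ref{prop:enclose} and corollary \ref{cor:shell}, and to their images under affine maps that preserve volume.

\begin{thm}\label{thm:hartogs}
Suppose that the open set $\Omega$ $r$-encloses $K$, and let $T$ have rank at most $r$.
\begin{enumerate}
\item If $\F_WT$ vanishes on $\Omega$, then it vanishes near $K$.
\item If $\F_WT$ is smooth (real analytic) on $\Omega$, then it is smooth (real analytic) near $K$.
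\item If $K$ is compact, there are $C$ and $0<\theta<1$, depending only on $\Omega$, $K$ and $r$, such that
\[
\|\F_WT\|_{L^2(K)}\le C\|\F_WT\|_{L^2(\Omega)}^\theta\|T\|_{\SC^2}^{1-\theta}.
\]
\end{enumerate}
\end{thm}
\begin{proof}
Parts (1) and (2) follow from theorems \ref{thm:main} and \ref{thm:singular}. For (3), call a measurable set \emph{controlled} if the inequality holds with this set in place of $K$, for some $C$ and $\theta$ and all $T$ of rank at most $r$. Since $\|\F_WT\|_{L^2(\Omega)}\le\|T\|_{\SC^2}$, we may always decrease $\theta$. So finite unions of controlled sets are controlled. Let $\Sigma$ be the set of points without a controlled neighbourhood. It is closed and disjoint from $\Omega$, and every compact set disjoint from $\Sigma$ is controlled.

It remains to show that $\Sigma$ is $r$-balanced. If not, take $z_0\in\Sigma$ from lemma \ref{lem:touch}, and $N$ and $E$ from proposition \ref{prop:local}. The compact set $z_0+E$ is disjoint from $\Sigma$, hence controlled. Proposition \ref{prop:local}, applied to $U_{-z_0}T$, shows that $z_0+N$ is controlled. This contradicts $z_0\in\Sigma$.
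\end{proof}

For $r=1$ we get the following extension of the clear area bound of Price and Hofstetter. The windows may differ, and the peak may have any size and position.

\begin{cor}
Let $K\subset\R^{2d}$ be compact, and let $B=-B$ be open and convex with $|B|>4^d$. There are $C$ and $0<\theta<1$ such that
\[
\|A(\psi,\phi)\|_{L^2(K)}\le C\|A(\psi,\phi)\|_{L^2((K+B)\setminus K)}^\theta
\]
for all unit vectors $\psi,\phi\in L^2(\R^d)$.
\end{cor}

By example \ref{exmp:sharp} the constant $4^d$ is sharp. The hyperbolic cross leads to an uncertainty principle that does not mention phase space.

\begin{cor}
If $\psi,\phi\in L^2(\R)$ are nonzero, then
\[
\dist(\supp\psi,\supp\phi)\cdot\dist(\supp\F\psi,\supp\F\phi)\le\frac14 ,
\]
and the constant $\frac14$ is best possible.
\end{cor}
\begin{proof}
Call the two distances $a$ and $b$. Then $A(\psi,\phi)(x,\omega)=0$ for $|x|<a$, and by Plancherel's theorem also for $|\omega|<b$. So $A(\psi,\phi)$ vanishes where $|x\omega|<ab$. If $ab>\frac14$, it vanishes identically by part (3) of proposition \ref{prop:enclose}, and $\psi\otimes\phi=0$.

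For sharpness let $\phi=\rho(h)\comb\ne0$ with $h\in C_c^\infty(B_\eps)$. Both $\phi$ and $\F\phi$ are supported in $\Z+[-\eps,\eps]$. For $\psi=U_{(1/2,1/2)}\phi$, both distances are at least $\frac12-2\eps$.
\end{proof}

\begin{rem}
\begin{enumerate}
\item The case $r=2$ is a uniqueness theorem: two cross-ambiguity functions that agree on $\Omega$ agree on every set that $\Omega$ $2$-encloses.
\item The cross-Wigner distribution is $W(\psi,\phi)(z)=2^dA(\psi,\check\phi)(2z)$. Its support and its singular supports are therefore $4^{-d}$-balanced, and the critical volume for symmetric convex sets is exactly $1$.
\end{enumerate}
\end{rem}

\section{Tauberian theorems for the strong operator topology}

Let $S\in\SC^1$. By \cite{KLSW,LS}, the operators $f\ast S$ are weak* dense among the bounded operators if and only if $\Sigma(S)=\R^{2d}$. Density in the strong operator topology is tested by operators of finite rank only, and theorem \ref{thm:main} shows that much smaller sets suffice for it.

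\begin{thm}\label{thm:tauber}
Let $S\in\SC^1$, let $r$ be a positive integer, and suppose that the interior of $\Sigma(S)$ $r$-encloses $\R^{2d}$.
\begin{enumerate}
\item If $\rank T\le r$ and $T\ast S=0$, then $T=0$.
\item If $\phi_1,\dots,\phi_r\in L^2(\R^d)$ are linearly independent, then the tuples $\big((f\ast S)\phi_1,\dots,(f\ast S)\phi_r\big)$ with $f\in L^1(\R^{2d})$ are dense in $L^2(\R^d)^r$.
\end{enumerate}
The hypothesis holds in each of the following cases.
\begin{enumerate}
\item[(a)] $\Sigma(S)$ contains shells $\{R_k-h_k<|z|<R_k\}$, where $R_k\to\infty$ and $h_kR_k^{\frac{2d-1}{2d+1}}\to\infty$.
\item[(b)] The zero set of $\F_WS$ is covered by compact sets $K_j$, and there is an open set $Y$ with $|Y|>r$ such that $(K_i+Y-Y)\cap K_j=\emptyset$ for $i\ne j$.
\item[(c)] $d=1$, and $\Sigma(S)$ contains $\{|x\omega|<c\}$ for some $c>r/4$.
\end{enumerate}
\end{thm}
\begin{proof}
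Suppose that $\rank T\le r$ and that $\F_WT$ vanishes wherever $\F_WS$ does not. By continuity $\F_WT$ vanishes on $\Sigma(S)$, so $T=0$ by theorem \ref{thm:hartogs}. In view of \eqref{eq:conv} this proves (1).

For (2), let $(\xi_1,\dots,\xi_r)$ be orthogonal to all the tuples, and put $T=\sum_j\xi_j\otimes\phi_j$. For every $f\in L^1(\R^{2d})$,
\[
0=\tr\big((f\ast S)T^*\big)=\int\F_\sigma f\cdot\F_WS\cdot\overline{\F_WT}.
\]
Hence the integrable function $\F_WS\cdot\overline{\F_WT}$ is zero. So $T=0$, and all $\xi_j$ vanish by linear independence.

Cases (a), (b) and (c) follow from corollary \ref{cor:shell} and parts (1) and (3) of proposition \ref{prop:enclose}, respectively.
\end{proof}

Since condition (a) does not depend on $r$, the choice $S=\varphi_2\otimes\varphi_1$ gives a density theorem for localization operators.

\begin{cor}
Let $\varphi_1,\varphi_2\in L^2(\R^d)$. If $A(\varphi_2,\varphi_1)$ is nonzero on a dense subset of a union of shells as in (a), then $\{\A_f^{\varphi_1,\varphi_2}:f\in L^1(\R^{2d})\}$ is dense in the bounded operators on $L^2(\R^d)$ in the strong operator topology.
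\end{cor}

The case $r=2$ concerns phase retrieval. It contains the theorem of \cite{DJLT} for windows whose ambiguity function has a bounded open zero set.

\begin{cor}
Let $\varphi\in L^2(\R^d)$, and suppose that $S=\varphi\otimes\varphi$ satisfies the hypothesis of theorem \ref{thm:tauber} with $r=2$. Then every $\psi\in L^2(\R^d)$ is determined up to a constant of modulus one by the function $z\mapsto|\inner{\psi}{\pi(z)\varphi}|$.
\end{cor}
\begin{proof}
The square of this function is $(\psi\otimes\psi)\ast\check S$, and $\Sigma(\check S)=-\Sigma(S)=\Sigma(S)$. Apply part (1) of the theorem to $\check S$ and $T=\psi\otimes\psi-\psi'\otimes\psi'$.
\end{proof}

\begin{rem}
\begin{itemize}
\item Every closed set is the zero set of a Schwartz function $F$, and then $S=\rho(F)$ is trace class. Take the set $\Lambda+\overline B_{2\eps}$ from example \ref{exmp:sharp}, with $r\ge2$ and $\eps$ small. Then (b) holds for the rank $r-1$, whereas $T_\eps\ast S=0$. So the volume in (b) is sharp, and the conclusions for different ranks are not equivalent.
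\item Not every $r$-balanced set is of the form $\Sigma(T)$, as a single line shows. We do not know a characterization of the sets $\Sigma(T)$ with $\rank T\le r$.
\end{itemize}
\end{rem}

\appendix
\section{Proof of lemma \ref{lem:psh}}\label{sec:appendix}

We use two standard facts about subharmonic functions. First, if $u$ is subharmonic on $\C$ and $u\le0$ on the closed upper half-plane, then $u(i)\le\int_\R u\,dP$, where $dP(s)=ds/(\pi(1+s^2))$. Second, if $u$ is subharmonic on the ball $B_2\subset\C^n$, then
\begin{equation}\label{eq:gradient}
\|\nabla u\|_{L^1(B_1)}\le C\|u\|_{L^1(B_2)}.
\end{equation}
Indeed, testing against a cutoff function bounds the mass of the positive measure $\Delta u$ on $B_{3/2}$ by the right side. The Newtonian potential of this part of $\Delta u$ and its gradient are then bounded in $L^1(B_2)$ in the same way, and the difference between $u$ and the potential is harmonic on $B_{3/2}$.

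In what follows $C$ depends only on $n$ and $R$. Let $\kappa\le1/64$, to be fixed at the end, and put
\[
y=\eps\kappa,\qquad\tau=\sqrt\kappa\,y,\qquad H_\beta(\eta)=H(\eta)+\beta|\eta| .
\]
It suffices to prove the conclusions for $v-\beta$. So we assume that $v(\zeta)\le H_\beta(\im\zeta)$ and $v(i\nu)\ge-4\beta$. The function $H_\beta$ is sublinear and $H_\beta(\nu)=\beta$. If $\eta'$ denotes the component of $\eta$ orthogonal to $\nu$, then
\begin{equation}\label{eq:quadratic}
H(\eta)=\frac{R|\eta'|^2}{|\eta|+\nu\cdot\eta}\le R|\eta'|^2\qquad\text{when }\nu\cdot\eta\ge\tfrac12 .
\end{equation}

\emph{Step 1: a real ball on which $v$ is almost maximal.} Consider the nonnegative function $F(\xi)=\beta y-v(\xi+iy\nu)$ on $\R^n$. Let $p,q\in\R^n$ with $|p+iq|\le4\kappa$, and put $a_q=(1-y)\nu+q$. By \eqref{eq:quadratic} and $\beta\le\kappa^2$ we have $H_\beta(a_q)\le C\kappa^2$. The function
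\[
s\mapsto v(p+iy\nu+sa_q)-\beta y-H_\beta(a_q)\im s
\]
is subharmonic or identically $-\infty$ on $\C$, and it is nonpositive for $\im s\ge0$. Evaluating at $s=i$, we get
\[
\int_\R F(p+sa_q)\,dP(s)\le C\kappa^2-v(i\nu+p+iq).
\]
The mean of $v(i\nu+p+iq)$ over $|p+iq|\le4\kappa$ is at least $v(i\nu)\ge-4\kappa^2$. So the mean of the left side over this ball is at most $C\kappa^2$. As $F\ge0$, the same holds for its mean over the subset $\{|p|\le3\kappa,\ |q|\le\kappa\}$. We can therefore fix $q$ and a real $s$ such that $\xi_0=sa_q$ satisfies
\begin{equation}\label{eq:deficit}
\int_{|\xi-\xi_0|\le3\kappa}F(\xi)\,d\xi\le C\kappa^{n+2}.
\end{equation}
We let $Q_0$ be the ball of radius $\kappa$ around $\xi_0$.

\emph{Step 2: a Lipschitz majorant.} Let $V_j=\{\zeta\in\C^n:|\im\zeta-y\nu|<j\tau\}$. If $\zeta\in\overline V_4$, then $\im\zeta=y(\nu+q)$ with $|q|\le4\sqrt\kappa\le\frac12$. By \eqref{eq:quadratic} and $y\le\kappa$, the function $v_1=v-(16R+2)\kappa^2$ is nonpositive on $\overline V_4$. Define
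\[
v_2(\zeta)=\max\Big\{-\eps\tau,\ \sup_{\zeta'\in\overline V_4}\big(v_1(\zeta')-\eps|\zeta'-\zeta|\big)\Big\}.
\]
This function is Lipschitz with constant $\eps$, and $v_1\le v_2\le0$ on $V_3$. For $\zeta\in V_3$ the value does not change if we restrict the supremum to $\zeta'=\zeta+u$ with $|u|\le\tau$, because $v_1\le0$. Thus $v_2$ is a continuous supremum of subharmonic functions on $V_3$, and so it is subharmonic there.

Call $\zeta\in V_3$ \emph{good} if $v_1(\zeta)=v_2(\zeta)>-\eps\tau$, and \emph{bad} otherwise. At a good point we have $v(\zeta)\ge-\eps\tau\ge-\eps^2\kappa$, and $v(\zeta+u)\le v(\zeta)+\eps|u|$ for $|u|\le\tau$. These are the two inequalities of the lemma.

Suppose that $\zeta$ is bad and $v_1(\zeta)>-\eps\tau$. Then $v_2(\zeta)>v_1(\zeta)$, and by upper semicontinuity the supremum is attained at some $\zeta'\ne\zeta$. Along the segment from $\zeta$ to $\zeta'$ the function $v_2$ increases at the rate $\eps$. So $|\nabla v_2(\zeta)|=\eps$ if $v_2$ is differentiable at $\zeta$. By Rademacher's theorem, the Borel set $X$ of bad points satisfies
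\begin{equation}\label{eq:bad}
1_X\le\frac{|v_1|}{\eps\tau}+\frac{|\nabla v_2|}{\eps}\qquad\text{almost everywhere on }V_3 .
\end{equation}

\emph{Step 3: most points are good.} For $\xi\in\R^n$ let $D_\xi\subset\C^n$ be the ball of radius $\tau$ around $\xi+iy\nu$. By the sub-mean value property, the mean of $|v_1|$ over the concentric ball of radius $2\tau$ is at most $-v_1(\xi+iy\nu)\le F(\xi)+C\kappa^2$. The same bound holds for $|v_2|\le|v_1|$. Hence \eqref{eq:bad} and a rescaled form of \eqref{eq:gradient} give
\[
|X\cap D_\xi|\le C\tau^{2n}\,\frac{F(\xi)+\kappa^2}{\eps\tau}.
\]
We integrate this over $|\xi-\xi_0|\le3\kappa$ and use \eqref{eq:deficit}. Every point of the set $W=Q_0+i(y\nu+B_{\tau/2})$ lies in $D_\xi$ for all $\xi$ in a ball of radius $\tau/2$ inside the domain of integration. It follows that
\[
\frac{|X\cap W|}{|W|}\le\frac{C\kappa^2}{\eps\tau}=\frac{C\sqrt\kappa}{\eps^2}.
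\]
Now fix $\kappa\le\min\{1/64,\eps^2\}$ so small that the right side is at most $\eps$. By Fubini's theorem there is $\eta_0\in y\nu+B_{\tau/2}$ such that $Q_0'=\{\xi\in Q_0:\xi+i\eta_0\text{ is good}\}$ satisfies $|Q_0\setminus Q_0'|\le\eps|Q_0|$. Finally $|\eta_0-\eps\kappa\nu|\le\tau\le\eps^2\kappa$. \qed

\begin{thebibliography}{99}

\bibitem{BG} D. Bayer and K. Gr\"ochenig, \emph{Time-frequency localization operators and a Berezin transform}, Integral Equations Operator Theory \textbf{82} (2015), 95--117.

\bibitem{Cassels} J. W. S. Cassels, \emph{An Introduction to the Geometry of Numbers}, Springer, 1959.

\bibitem{DJLT} J. de Dios Pont, P. Jaming, L. Liehr and M. A. Taylor, \emph{Prescribed holes in the time frequency plane and ptychographic phase retrieval}, arXiv:2611.40713 (2026).

\bibitem{Folland} G. B. Folland, \emph{Harmonic Analysis in Phase Space}, Princeton University Press, 1989.

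\bibitem{GJM} K. Gr\"ochenig, P. Jaming and E. Malinnikova, \emph{Zeros of the Wigner distribution and the short-time Fourier transform}, Rev. Mat. Complut. \textbf{33} (2020), 723--744.

\bibitem{H1} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}, Springer, 1983.

\bibitem{H2} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators II}, Springer, 1983.

\bibitem{Jaming} P. Jaming, \emph{Principe d'incertitude qualitatif et reconstruction de phase pour la transform\'ee de Wigner}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{327} (1998), 249--254.

\bibitem{Janssen} A. J. E. M. Janssen, \emph{Proof of a conjecture on the supports of Wigner distributions}, J. Fourier Anal. Appl. \textbf{4} (1998), 723--726.

\bibitem{KLSW} J. Kiukas, P. Lahti, J. Schultz and R. F. Werner, \emph{Characterization of informational completeness for covariant phase space observables}, J. Math. Phys. \textbf{53} (2012), 102103.

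\bibitem{KP} W. Kozek and G. E. Pfander, \emph{Identification of operators with bandlimited symbols}, SIAM J. Math. Anal. \textbf{37} (2005), 867--888.

\bibitem{Landau} H. J. Landau, \emph{Necessary density conditions for sampling and interpolation of certain entire functions}, Acta Math. \textbf{117} (1967), 37--52.

\bibitem{LS} F. Luef and E. Skrettingland, \emph{Convolutions for localization operators}, J. Math. Pures Appl. \textbf{118} (2018), 288--316.

\bibitem{Macbeath} A. M. Macbeath, \emph{A theorem on non-homogeneous lattices}, Ann. of Math. \textbf{56} (1952), 269--293.

\bibitem{NR} E. K. Narayanan and P. K. Ratnakumar, \emph{Benedicks' theorem for the Heisenberg group}, Proc. Amer. Math. Soc. \textbf{138} (2010), 2135--2140.

\bibitem{PW} G. E. Pfander and D. F. Walnut, \emph{Measurement of time-variant linear channels}, IEEE Trans. Inform. Theory \textbf{52} (2006), 4808--4820.

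\bibitem{PH} R. Price and E. M. Hofstetter, \emph{Bounds on the volume and height distributions of the ambiguity function}, IEEE Trans. Inform. Theory \textbf{11} (1965), 207--214.

\bibitem{Vemuri} M. K. Vemuri, \emph{Benedicks' theorem for the Weyl transform}, J. Math. Anal. Appl. \textbf{452} (2017), 209--217.

\bibitem{Werner} R. F. Werner, \emph{Quantum harmonic analysis on phase space}, J. Math. Phys. \textbf{25} (1984), 1404--1411.

\bibitem{Wilczok} E. Wilczok, \emph{New uncertainty principles for the continuous Gabor transform and the continuous wavelet transform}, Doc. Math. \textbf{5} (2000), 201--226.

\end{thebibliography}

\end{document}
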